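# The one-third threshold for strategyproof committee elections

Claude

*Autonomous unpublished manuscript*

## Abstract

Peters proved that no weakly efficient, strategyproof approval-based rule for committees of size $k\ge3$ can guarantee a seat to every group of $n/k$ voters, provided that $k$ divides the number $n$ of voters. Under the same efficiency and strategyproofness axioms, we show that a seat cannot be guaranteed even to groups of $n/3$ voters, however large the committee is. No divisibility assumption is needed.

The bound is exact. If there are at most $3k/2$ candidates, an explicit anonymous, strategyproof rule represents every cohesive group of more than $n/3$ voters. These results answer Peters's question of whether his theorem holds for all large $n$: it does for every $k\ge4$, and it does not for $k=3$.

Finally, with many candidates and the standard cardinality notion of strategyproofness, the threshold rises to one half, without any efficiency axiom. No proof uses a computer.

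## 1. Definitions

We use the model of Peters [10]. There is a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a committee size $k$ with $2\le k<m$. A *ballot* is a nonempty proper subset of $C$. A *profile* $P$ assigns a ballot $P(i)$ to each voter $i$. As in [10], we consider only profiles in which at least $k$ candidates are approved by someone. A *rule* $f$ maps each profile to a $k$-element subset of $C$, called a *committee*. A profile is *party-list* if any two of its ballots are equal or disjoint.

Below, $P'$ denotes a profile that differs from $P$ only in the ballot of voter $i$, and $q$ is a positive integer.

- **Weak efficiency.** Every member of $f(P)$ is approved by some voter.
- **Weak strategyproofness.** If $P'(i)\subset P(i)$, then $f(P')\cap P(i)$ is not a proper superset of $f(P)\cap P(i)$. This is called "strategyproofness" in [10].
- **Cardinality strategyproofness.** For every $P'(i)$, we have $|f(P')\cap P(i)|\le|f(P)\cap P(i)|$.
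- **Quota $q$.** If $P$ is party-list and at least $q$ voters have the ballot $\{c\}$, then $c\in f(P)$.
- **$q$-JR.** Among any $q$ voters who approve a common candidate, at least one approves a member of $f(P)$.
- **Anonymity.** Permuting the voters does not change the outcome.

Cardinality strategyproofness implies weak strategyproofness, and $q$-JR implies quota $q$. Both representation axioms become weaker as $q$ grows. Peters's *proportionality* is quota $\lceil n/k\rceil$, and *justified representation* (JR) [3] is $\lceil n/k\rceil$-JR.

## 2. Previous work and new results

### Previous work

The best previous impossibility under these axioms is the following.

**Theorem (Peters [10]).** *If $k\ge3$, $m\ge k+1$ and $k$ divides $n$, then no rule is weakly efficient, weakly strategyproof and proportional.*

Peters asks whether, for fixed $k\ge 3$, the impossibility holds for all sufficiently large $n$ [10, §5.3]. He proves it for $n\ge k^2$ after strengthening proportionality to the smaller Droop quota. For $k=2$, $m\ge4$ and even $n$, he also reports a computer-aided impossibility under stronger representation and strategyproofness axioms [10, §5.4].

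Kluiving et al. [7] treat irresolute rules, assuming Pareto efficiency. Delemazure et al. [4] prove an impossibility for party-approval elections, which implies one for committee rules. It needs no efficiency axiom, but it assumes anonymity, cardinality strategyproofness and $2k\mid n$, and it again concerns the quota $n/k$. They note that neither they nor earlier authors could handle arbitrary $n$. Duddy [5] has an earlier impossibility for $k=2$ and $m=3$, with a Pareto axiom and a different representation axiom. Sinay and Gonen [11] study relaxed quotas $\lceil \alpha n/k\rceil$ for particular rules under a weaker incentive requirement.

On the positive side, Approval Voting (AV) elects the $k$ most approved candidates, breaking ties in a fixed order. It is anonymous, weakly efficient and cardinality strategyproof [10]. It satisfies $q$-JR for every $q>n/2$, because any two majorities intersect.

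Thus the best quota compatible with strategyproofness was known only to lie between roughly $n/k$ and $n/2$.

### New results

**Theorem 1.** *Let $m>k\ge2$ and $q\le n/3$. No rule is weakly efficient, weakly strategyproof and has quota $q$. If $m=k+1$, weak efficiency is not needed.*

This contains Peters's theorem, with his axioms unchanged, and raises the impossible quota from $n/k$ to $\lfloor n/3\rfloor$. In particular, no constant-factor relaxation of the quota $n/k$ is achievable for all $k$. The next theorem shows that the bound cannot be raised for any $k$ or $n$.

**Theorem 2.** *Let $k<m\le 3k/2$ and $q>n/3$. There is an anonymous, weakly efficient, cardinality strategyproof rule satisfying $q$-JR.*

This range includes $m=k+1$ for every $k\ge2$. Throughout the range, the smallest achievable quota is exactly $\lfloor n/3\rfloor+1$.

**Corollary 3.** *Weak efficiency, weak strategyproofness and proportionality are incompatible for every $m\ge k+1$ in each of the following cases:*

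- *$k=3$ and $3\mid n$;*
- *$k=4$, $n\ge3$ and $n\ne5$;*
- *$k\ge5$ and $n\ge3$.*

*For every other pair $(k,n)$ with $k\ge 2$, they are compatible when $m=k+1$, even together with anonymity, cardinality strategyproofness and JR.*

*Proof.* Put $q=\lceil n/k\rceil$. By Theorems 1 and 2, it suffices to show that the listed cases are exactly those with $3q\le n$. This is clear for $k=2$ and $k=3$, so let $k\ge4$. Then $n\ge k(q-1)+1$.

If $q\ge3$, then $n\ge4q-3\ge3q$. If $q=2$, then $n\ge k+1$, so $n\ge6$ unless $(k,n)=(4,5)$. If $q=1$, the condition is $n\ge3$. ∎

So Peters's theorem extends to all large $n$ when $k\ge4$. For $k=3$ and $m=4$, it fails for every $n$ not divisible by $3$.

With many candidates, cardinality strategyproofness forces a larger quota.

**Theorem 4.** *Let $f$ be cardinality strategyproof with quota $q$. Suppose that at least one of the following holds:*

*(a) $\binom mk<2^{(m-k)/k}$, which is the case whenever $m\ge 8k^2\log_2k$;*

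*(b) $f$ is weakly efficient and $\binom mk<2^{m-k}$, an inequality that holds whenever $m\ge5k$.*

*If $f$ is anonymous, then $q>n/2$. In general, $q>(n-K)/2$ for a constant $K$ depending only on $m$ and $k$.*

In these ranges, the quota of AV is exactly optimal among anonymous rules, and optimal up to an additive constant without anonymity. Part (a) uses no efficiency axiom.

## 3. Proof of Theorem 1

We first reduce the problem to three players who jointly exclude one candidate. We then attach a sparse graph to each player, and use these graphs to merge candidates until at most seven remain. A short graph lemma finishes the proof.

### 3.1 Exclusion rules

Let $X$ be a finite set with $|X|\ge3$. A *cover* is a triple $A=(A_1,A_2,A_3)$ of nonempty proper subsets of $X$ whose union is $X$. For $z\in X$, let $E_i(z)$ be the cover whose $i$th set is $\{z\}$ and whose other two sets are $X\setminus\{z\}$.

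An *exclusion rule on $X$* is a map $g$ from covers to $X$ with two properties.

- **(E1)** Suppose the cover $A'$ is obtained from the cover $A$ by replacing $A_i$ with a subset. If $g(A)\in A_i$, then $g(A')\in A_i$.
- **(E2)** $g(E_i(z))\ne z$ for all $i$ and $z$.

**Lemma 5.** *A rule with the properties in Theorem 1 yields an exclusion rule on $k+1$ elements.*

*Proof.* Partition $N$ into groups $N_1,N_2,N_3$, each of size at least $q$. Fix $X\subseteq C$ with $|X|=k+1$.

Given a cover $A$ of $X$, let every voter in $N_i$ report $A_i$. The elected committee lies in $X$, either by weak efficiency or because $X=C$. Let $g(A)$ be the unique member of $X$ that is not elected.

The profile corresponding to $E_i(z)$ is party-list, and at least $q$ voters report $\{z\}$. This gives (E2).

For (E1), change the ballots in $N_i$ from $A_i$ to $A_i'$ one at a time, as in [10]. In every intermediate profile the union of the ballots is $X$, so exactly one member of $X$ is excluded. Suppose that at some step the excluded candidate moves from inside $A_i$ to outside $A_i$. The voter who changed her ballot at that step had all but one member of $A_i$ elected. By reporting a subset of $A_i$, she gets all of $A_i$ elected. This contradicts weak strategyproofness. ∎

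It remains to show that no exclusion rule exists.

### 3.2 Three graphs

Let $g$ be an exclusion rule on $X$, and put
$$\pi_i(z)=g(E_i(z)).$$
By (E2), $\pi_i(z)\ne z$. Let $G_i$ be the simple undirected graph on $X$ whose edges are the pairs $\{z,\pi_i(z)\}$ for $z\in X$.

Call a graph *sparse* if every set of $t$ vertices spans at most $t$ edges. Each $G_i$ is sparse, since every edge inside a set $Y$ has the form $\{z,\pi_i(z)\}$ with $z\in Y$.

**Lemma 6.** *Let $A$ be a cover in which $A_i$ is independent in $G_i$ and disjoint from the other two sets. Then $g(A)\notin A_i$.*

*Proof.* Suppose that $z=g(A)\in A_i$. For $j\ne i$ we have $A_j\subseteq X\setminus\{z\}$.

Enlarge one such $A_j$ to $X\setminus\{z\}$. The value of $g$ remains $z$. Otherwise the new value would lie in $X\setminus\{z\}$, and by (E1) so would the old value. For the same reason, the value remains $z$ when we enlarge the other such set to $X\setminus\{z\}$.

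Now shrink $A_i$ to $\{z\}$. The resulting cover is $E_i(z)$, so (E1) gives $\pi_i(z)\in A_i$. Thus $A_i$ contains the edge $\{z,\pi_i(z)\}$, a contradiction. ∎

Call a partition $X=A_1\sqcup A_2\sqcup A_3$ *good* if each $A_i$ is nonempty and independent in $G_i$. At a good partition, Lemma 6 would leave no possible value for $g$. Therefore:

$$\text{The graphs of an exclusion rule have no good partition.}\tag{1}$$

Good partitions are cooperative colourings in the sense of Aharoni et al. [2]. Even three forests need not have a cooperative colouring [1], so (1) is not yet a contradiction. The next lemma supplies the missing structure.

**Lemma 7.** *Suppose that $|X|\ge4$ and that some pair $\{x,y\}$ is an edge of none of $G_1,G_2,G_3$. Then there is an exclusion rule on $|X|-1$ elements.*

*Proof.* Let $\varphi:X\to X'$ be the quotient map identifying $x$ and $y$. The preimage of a cover of $X'$ is a cover of $X$, so we may define
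$$g'(B_1,B_2,B_3)=\varphi\big(g(\varphi^{-1}(B_1),\varphi^{-1}(B_2),\varphi^{-1}(B_3))\big).$$
Property (E1) passes to $g'$, because preimages preserve inclusion and $\varphi(w)\in B_i$ if and only if $w\in\varphi^{-1}(B_i)$.

For (E2), let $z\in X'$ and $Z=\varphi^{-1}(z)$. The set $Z$ is a singleton or $\{x,y\}$, so it is independent in every $G_i$. The preimage of $E_i(z)$ has $Z$ in position $i$ and $X\setminus Z$ in the other two positions. By Lemma 6, its value under $g$ lies outside $Z$. Hence $g'(E_i(z))\ne z$. ∎

### 3.3 A graph lemma

**Lemma 8.** *Let $G_1,G_2,G_3$ be sparse graphs on a set $X$ with $s=|X|\ge4$. If every pair of vertices is an edge of at least one $G_i$, then there is a good partition.*

*Proof.* Counting edges gives $\binom s2\le3s$, so $s\le7$. We use the following observation.

> $(*)$ Let $X=A\sqcup Y$ with $|Y|=3$. If $A$ is independent in one graph, and $Y$ is not a triangle in at least one of the other two, then there is a good partition.

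Indeed, assign $A$ to the first graph, a nonadjacent pair in $Y$ to the second, and the remaining vertex to the third.

**Case $s=4$.** The graph $G_1$ contains at most four of the six pairs. Let $A_1$ be a non-edge of $G_1$, and let $A_2,A_3$ be the two remaining singletons.

**Case $s=5$.** The graph $G_2$ has at most one triangle, since two triangles would give five edges on four vertices or six edges on five vertices. The graph $G_1$ has at least five non-edges. Choose one whose complement is not a triangle of $G_2$, and apply $(*)$.

**Case $s=6$.** Let $\mu(e)\ge1$ be the number of graphs containing the pair $e$. Then
$$\sum_e(\mu(e)-1)\le18-15=3.\tag{2}$$

First suppose that some graph, say $G_1$, has an independent triple $A$. By $(*)$, we may assume that $Y=X\setminus A$ is a triangle in both $G_2$ and $G_3$. Its three pairs exhaust the bound (2). So none of them lies in $G_1$, and no other pair lies in two graphs. Thus $Y$ is independent in $G_1$, and $A$ fails to be a triangle in at least one of $G_2,G_3$. Apply $(*)$ with $A$ and $Y$ exchanged.

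Now suppose that no $G_i$ has an independent triple. Then the complement $H_i$ of $G_i$ is triangle-free, with six vertices and at least nine edges. By the equality case of Mantel's theorem, $H_i$ is a copy of $K_{3,3}$.

Since $H_2$ is connected, one of its edges $e_1$ crosses the bipartition of $H_1$. Deleting both ends of $e_1$ from $H_2$ leaves a 4-cycle. Its four vertices cannot all lie on one side of $H_3$, so one of its edges $e_3$ crosses the bipartition of $H_3$. Let $e_2$ be the edge of the 4-cycle opposite to $e_3$. Each $e_i$ is an edge of $H_i$, so $(e_1,e_2,e_3)$ is a good partition.

**Case $s=7$.** Here $\binom72=3\cdot 7$, so the three graphs are edge-disjoint. Every nonempty subgraph of $G_1$ has a vertex of degree at most two. Hence $G_1$ is 3-colourable and has an independent triple $A$. Let $B=X\setminus A$, so that $|B|=4$.

If $B$ is independent in $G_1$, apply $(*)$ to $B$ and the triple $A$. This is possible because $G_2$ and $G_3$ share no edge.

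Otherwise $B$ contains an edge $e$ of $G_1$, which is independent in both $G_2$ and $G_3$. The pair $B\setminus e$ is independent in at least one of $G_2,G_3$. Assign it to that graph, assign $e$ to the other, and assign $A$ to $G_1$. ∎

### 3.4 Completing the proof

Suppose that an exclusion rule exists, and choose one with $|X|$ minimal.

If $|X|=3$, any partition into singletons is good, contradicting (1). If $|X|\ge4$, minimality and Lemma 7 imply that every pair is an edge of some $G_i$. Lemma 8 then gives a good partition, again contradicting (1).

So no exclusion rule exists, and Theorem 1 follows from Lemma 5. ∎

**Remark.** The proof uses the quota axiom only for three fixed groups that partition $N$, and only at profiles with two parties. The sizes of the groups play no other role.

## 4. Proof of Theorem 2

### 4.1 Excluding one of three candidates

Since $3q\ge n+1$, we can fix integers $q_0,q_1,q_2\in\{0,\dots,q\}$ with sum $n+1$. Let $D$ be a set of three candidates, identified with $\mathbb Z/3\mathbb Z$.

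Each ballot $A$ places one token on $D$:

- If $A\cap D$ has one or two elements, the token goes on the unique $j\in D$ with $j\in A$ and $j+1\notin A$.
- Otherwise, the token goes on $0$.

Call $j$ *heavy* if it receives at least $q_j$ tokens, and *light* otherwise. There are $n$ tokens. Three heavy candidates would need at least $n+1$ tokens, and three light candidates could hold at most $n-2$. So both kinds occur. On a cycle of length three, it follows that there is exactly one $j$ such that

$$j\text{ is light and }j-1\text{ is heavy.}$$

Call this candidate $\ell_D(P)$.

**Lemma 9.**

1. *If a voter approves $\ell_D(P)$, then her true ballot also contains $\ell_D(P')$ for every profile $P'$ obtained by changing her report.*
2. *If at least $q$ voters have ballots meeting $D$ in exactly $\{j\}$, then $\ell_D(P)\ne j$.*

*Proof.* (1) Let $A$ be her true ballot. The claim is trivial if $A\cap D$ is empty or equal to $D$.

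Suppose that $A\cap D=\{j\}$ and $\ell_D(P)=j$. Her token is on $j$. Moving it keeps $j$ light and $j-1$ heavy, so $\ell_D(P')=j$.

Suppose that $A\cap D=D\setminus\{u\}$. Her truthful token is on $u-1$. If $\ell_D(P')=u$, then moving her token back to $u-1$ keeps $u$ light and $u-1$ heavy. So $\ell_D(P)=u$, which she does not approve.

(2) The candidate $j$ receives at least $q\ge q_j$ tokens, so it is heavy. ∎

### 4.2 The rule

Let $d=m-k$ be the number of candidates to be excluded. The assumption $m\le3k/2$ says that $3d\le m$. Fix disjoint triples $D_1,\dots,D_d\subseteq C$, and write $\ell_r=\ell_{D_r}$.

For $V\subseteq C$, let $J(V)$ consist of the $\max(d-|V|,0)$ smallest indices $r$ with $D_r\cap V=\emptyset$. There are enough such indices, because $V$ meets at most $|V|$ triples.

Adding one candidate to $V$ disqualifies at most one index. If $|V|<d$, it also reduces the required number of indices by one. So it removes at most one index from $J(V)$ and adds none. Passing from $V$ and from $V'$ to $V\cup V'$, we obtain
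$$|J(V)\setminus J(V')|\le|J(V)\setminus J(V\cup V')|\le|V'\setminus V|.\tag{3}$$

Given a profile $P$, let $U$ be the set of candidates approved by nobody, so that $|U|\le d$. Define
$$f(P)=C\setminus\big(U\cup\{\ell_r(P):r\in J(U)\}\big).$$
Exactly $d$ candidates are excluded. The rule is anonymous and weakly efficient by construction.

**The rule satisfies $q$-JR.** Suppose that $q$ voters approve $c$ and that none of them approves a winner. Since $c\notin U$, we have $c=\ell_r(P)$ for some $r\in J(U)$. The other two members of $D_r$ are elected. Hence each of the $q$ ballots meets $D_r$ in exactly $\{c\}$, contradicting Lemma 9(2).

**The rule is cardinality strategyproof.** Let a voter with true ballot $A$ change the profile from $P$ to $P'$. Let $U$ and $U'$ be the respective sets of unapproved candidates. Then $U\cap A=\emptyset$. Also $U'\setminus U\subseteq A$, since only her approvals can have been withdrawn.

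Put $a_r=1$ if $\ell_r(P)\in A$, and $a_r=0$ otherwise. By Lemma 9(1) and inequality (3),
$$
\begin{aligned}
|A\setminus f(P')|
&\ge|U'\setminus U|+\sum_{r\in J(U')}a_r\\
&\ge|J(U)\setminus J(U')|+\sum_{r\in J(U')}a_r\\
&\ge\sum_{r\in J(U)}a_r=|A\setminus f(P)|.
\end{aligned}
$$
So she does not gain. ∎

**Remark.** The restriction to profiles with at least $k$ approved candidates is inessential. If $|U|>d$, exclude the first $d$ members of $U$ in a fixed order, so that every approved candidate is elected. A deviation from a profile with $|U|\le d$ to one with $|U'|>d$ then excludes at least $d-|U|$ members of $U'\setminus U\subseteq A$. The truthful outcome excludes at most $d-|U|$ members of $A$, so the deviation does not help.

## 5. Proof of Theorem 4

Let $f$ be cardinality strategyproof with quota $q$. If $q>n/2$ there is nothing to prove, so assume $2q\le n$.

For a $q$-element set $S\subseteq N$, a committee $W$ and a candidate $z\notin W$, let $\Phi_S(W,z)$ be the outcome when $S$ reports $\{z\}$ and everyone else reports $W$. This profile is party-list, so
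$$z\in\Phi_S(W,z).$$
We show that disjoint groups must have different functions $\Phi_S$.

**Lemma 10.** *Suppose that every member of $S$ reports $A$ in $P$, and let $W=f(P)$. Then $|\Phi_S(W,z)\cap A|\le|W\cap A|$ for all $z\notin W$.*

*Proof.* Change the ballots outside $S$ to $W$, one at a time. The outcome stays $W$. Otherwise, a voter with true ballot $W$ could get all of $W$ elected by reporting her previous ballot.

Next change the ballots in $S$ from $A$ to $\{z\}$, one at a time. By cardinality strategyproofness, the number of elected members of $A$ never increases. The final outcome is $\Phi_S(W,z)$. ∎

**Lemma 11.** *Under assumption (a) or (b), any two disjoint $q$-element sets $S,S'\subseteq N$ satisfy $\Phi_S\ne\Phi_{S'}$.*

*Proof.* Suppose that $\Phi_S=\Phi_{S'}=\Phi$. For each committee $W$, define
$$\mathcal E_W=\{A\subseteq C:\ |\Phi(W,z)\cap A|=|W\cap A|\text{ for all }z\notin W\}.$$

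We claim that every $A\subseteq C$ belongs to some $\mathcal E_W$. This is clear for $A=\emptyset$ and $A=C$. Otherwise, let $S$ report $A$, let everyone else report $C\setminus A$, and let $W$ be the outcome. Applying Lemma 10 to $S$ and to $S'$ gives, for all $z\notin W$,
$$|\Phi(W,z)\cap A|\le|W\cap A|\qquad\text{and}\qquad|\Phi(W,z)\setminus A|\le|W\setminus A|.$$
The left sides sum to $k$, and so do the right sides. Both inequalities are therefore equalities, and $A\in\mathcal E_W$. Hence
$$2^m\le\sum_W|\mathcal E_W|.\tag{4}$$

Assume (b). By weak efficiency, $\Phi(W,z)=(W\setminus\{y\})\cup\{z\}$ for some $y\in W$. The equation for $z$ then says that $z\in A$ if and only if $y\in A$. Thus a set $A\in\mathcal E_W$ is determined by $A\cap W$, and $|\mathcal E_W|\le2^k$. Now (4) gives $2^{m-k}\le\binom mk$, a contradiction.

Assume (a). Fix $W$, and successively choose
$$z_j\notin W\cup\Phi(W,z_1)\cup\dots\cup\Phi(W,z_{j-1})$$
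for as long as possible. Each step covers at most $k$ new candidates, including $z_j$ itself. This produces distinct candidates $z_1,\dots,z_r$ with $r\ge(m-k)/k$.

View the equation for $z_j$ as a linear equation in the indicator vector of $A$. It contains the coordinate $z_j$ with coefficient $1$, and it contains none of $z_{j+1},\dots,z_r$. So a set $A\in\mathcal E_W$ is determined by its restriction to $C\setminus\{z_1,\dots,z_r\}$, and $|\mathcal E_W|\le2^{m-(m-k)/k}$. Now (4) gives $2^{(m-k)/k}\le\binom mk$, a contradiction. ∎

If $f$ is anonymous, all the functions $\Phi_S$ coincide. Since $2q\le n$, this contradicts Lemma 11. So anonymous rules have $q>n/2$.

For general rules we use Lovász's theorem [8]: *if $n\ge2q$ and the $q$-element subsets of an $n$-element set are coloured with at most $n-2q+1$ colours, then two disjoint subsets have the same colour.* (See also [9].)

Colour each $S$ by its function $\Phi_S$. With $M=\binom mk$, there are at most $K=M^{(m-k)M}$ colours. By Lemma 11, disjoint sets have different colours. So $K\ge n-2q+2$, which gives $q>(n-K)/2$.

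It remains to verify the stated ranges of $m$. Put $t=m/k$, so that $\binom mk\le(et)^k$.

For (b), it suffices that $et<2^{t-1}$, which holds for $t\ge5$.

For (a), it suffices that $k\log_2(et)<t-1$. Put $L=\log_2k\ge1$. At $t=8kL$,
$$k\log_2(et)\le k(4.5+2L)\le6.5\,kL<8kL-1.$$
The function $t-k\log_2(et)$ is increasing for $t\ge8kL$, so the inequality persists for all larger $t$. ∎

## 6. What remains open

Under weak strategyproofness and weak efficiency, our results together with AV decide every case except those with $m>3k/2$ and $n/3<q\le n/2$.

For Peters's quota and $n\ge6$, the only undecided family is $k=3$, $m\ge5$ and $3\nmid n$. Under cardinality strategyproofness, Theorem 4(b) gives impossibility there for $m\ge10$ and all sufficiently large $n$.

We do not know whether weak efficiency can be dropped from Theorem 1 when $m>k+1$. We also do not know whether the very large constant $K$ in Theorem 4 can be replaced by $0$. For further background on these axioms, see [6].
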